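# Falsifying macroscopic local realism with linear optics: how far apart can "dead" and "alive" be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reid showed that δ-scopic local realism can be falsified with beam splitters and number-difference measurements, for "dead" and "alive" outcomes separated by 2δ. In that test δ stays below the quantum noise level, of order √N for a pointer of N particles. We determine how large δ can be for such measurements. With two settings per site, the premise can be falsified if and only if δ ≤ N/2 − ⌈(N−1)/4⌉ ≈ N/4. Throughout this range, Reid's inequality is violated arbitrarily close to the quantum maximum 2√2 when each site holds enough pointers. With one pointer per site, we obtain violations up to δ ≈ N/6, with exactly zero probability of an intermediate outcome. Finally, for √N ≤ δ ≲ N/6, the largest one-pointer violation is exp[−Θ(δ²/N)], and the number of pointers needed for a nearly maximal violation is exp[Θ(δ²/N)].

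## I. INTRODUCTION

Schrödinger's cat raises the question of whether a macroscopic alternative is settled before it is observed [1]. Leggett and Garg made the question testable by adding a premise of noninvasive measurement [2]. Reid instead added the premise that a distant measurement cannot bring about a macroscopic change, and called the combination *macroscopic local realism* (MLR) [3,4]. Its quantitative form, *δ-scopic local realism* (δ-LR), concerns outcomes at least 2δ apart.

The main result of Ref. [3] is that δ-LR fails for arbitrarily large δ. The settings are beam splitter rotations, and the outcome is a particle number difference amplified by a local oscillator. The quantum noise is amplified by the same factor. Thus δ remains below √N, and is a vanishing fraction of the particle number N.

Later work has taken two routes. The first uses nonlinear dynamics for the settings, which permits very coarse readout [5] and violations of MLR with fully separated outcomes [6]. It has been argued that such dynamics itself requires microscopic precision [7].

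The second route keeps linear settings. Bell violations are known for number differences binned at a threshold, but the bins are adjacent [8]. Gallego and Dakić proved a violation that survives bounded readout errors of size ε√N for small ε [9]. Kofler and Brukner gave a classical description of spin measurements much coarser than √N [10]. To our knowledge, no violation of δ-LR with linear settings has been obtained for δ ≫ √N.

In this paper we show that linear settings allow δ to be a fixed fraction of N. Section II defines the test. In Section III we find the exact threshold, δ ≈ N/4, using many pointers at each site. In Section IV we use a single pointer at each site, so that the separation is proportional to the *total* particle number. Section V determines the cost of exceeding the quantum noise level.

## II. δ-SCOPIC LOCAL REALISM FOR N-PARTICLE POINTERS

### A. Pointers and settings

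A *pointer* consists of exactly N bosons in two modes $\hat a_\pm$. We write $|m\rangle$ for the state with m particles in the minus mode. Setting 0 measures the number difference
$$\hat J_0=(\hat N_+-\hat N_-)/2=N/2-\hat m .$$
Setting 1 measures the corresponding difference $\hat J_1$ for the rotated modes $\hat a_+\cos\theta+\hat a_-\sin\theta$ and $-\hat a_+\sin\theta+\hat a_-\cos\theta$. We put $\tau=\tan\theta>0$.

For $0<\delta\le N/2$, the pointer is called *alive* if $J\ge\delta$ and *dead* if $J\le-\delta$. The remaining outcomes form *region 0*. Define
$$t=\lfloor N/2-\delta\rfloor,\qquad g=N-2t-1. \tag{2.1}$$
Alive means $m\le t$, dead means $m\ge N-t$, and region 0 contains g outcomes. For setting x, the observable $\hat s_x$ takes the values +1, −1 and 0 in these three cases.

Each of two sites A and B holds n pointers, all measured with the setting chosen at that site. The readings are multiplied, giving $\hat S_x=\hat s_x^{\otimes n}$. The case n = 1 has one number difference per site, as in Ref. [3].

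### B. The Bell inequality

We apply the premise δ-LR of Ref. [3] to each pointer. For each setting, the pointer has a hidden value ±1, and the joint distribution of these values is independent of the settings chosen. An alive reading requires the value +1, and a dead reading requires −1. Region 0 is compatible with either value. No assumption, not even locality, is made about finer details of the readings.

Let $\tilde S_x$ be the product of the hidden values at a site. These products obey the CHSH inequality [11], and $\tilde S_x=S_x$ whenever $S_x\ne0$. If $P_x^A$ and $P_y^B$ are the probabilities of $S_x^A=0$ and $S_y^B=0$, each hidden correlation differs from the measured one by at most $P_x^A+P_y^B$. Therefore δ-LR implies
$$E_\delta\equiv\langle S_1^AS_1^B\rangle+\langle S_1^AS_0^B\rangle+\langle S_0^AS_1^B\rangle-\langle S_0^AS_0^B\rangle-2\sum_{x}(P_x^A+P_x^B)\le2. \tag{2.2}$$
This is Reid's modified inequality [3], with the terms collected. No runs are discarded.

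### C. Dead and alive states

For a polynomial q of degree at most t, define the unnormalised states
$$\begin{aligned}|q,+\rangle&=\sum_{m=0}^N\binom Nm^{1/2}\tau^m\,q(m)\,|m\rangle,\\ |q,-\rangle&=\sum_{m=0}^N(-1)^m\binom Nm^{1/2}\tau^{N-m}\,q(m)\,|m\rangle.\end{aligned} \tag{2.3}$$
For q = 1, all N particles occupy the rotated plus or minus mode. In general $|q,\pm\rangle=q(\hat m)|1,\pm\rangle$, and each factor of $\hat m$ moves at most one particle between the rotated modes. Hence
$$\hat s_1|q,\pm\rangle=\pm|q,\pm\rangle. \tag{2.4}$$
The zeros of q remain free, and we use them to remove unwanted outcomes of setting 0. Related binomial amplitudes and finite-difference identities occur in quantum error correction [12].

For any vectors with $\hat s_1|k_\pm\rangle=\pm|k_\pm\rangle$, we define a *coherence* and a *leakage*:
$$\mu=\langle k_+|\hat s_0|k_-\rangle,\qquad \ell=\langle k_+|(1-\hat s_0)|k_+\rangle+\langle k_-|(1+\hat s_0)|k_-\rangle. \tag{2.5}$$
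All the tests below rely on making ℓ small compared with |μ|.

## III. NEGATING MACROSCOPIC LOCAL REALISM: THE EXACT THRESHOLD

**Result 1.** *Let*
$$\delta_c=N/2-\lceil (N-1)/4\rceil. \tag{3.1}$$
*If $0<\delta\le\delta_c$, there are n, θ and a state for which $E_\delta$ is arbitrarily close to $2\sqrt2$. The probability that any pointer falls in region 0 is then arbitrarily small. If $\delta>\delta_c$, every state has a δ-LR model, for every n and any two linear settings per site, with any number of modes per pointer.*

The threshold is within 1/2 of N/4. The condition $\delta\le\delta_c$ is equivalent to $N\le4t+1$.

### A. Amplification using many pointers

We first show that if $\mu\neq0$ and $\ell\le\varepsilon|\mu|$, with ε small, then
$$E_\delta\ge2\sqrt2-O(\sqrt\varepsilon)\quad\text{for some}\quad n\le\mathcal N/|\mu|. \tag{3.2}$$
Here $\mathcal N=\langle k_+|k_+\rangle+\langle k_-|k_-\rangle$, and the implied constant is absolute. The mechanism is the familiar addition of phases in a Greenberger-Horne-Zeilinger state [13].

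Choose the phase of $|k_-\rangle$ so that μ > 0, and let $|e\rangle=(|k_+\rangle+i|k_-\rangle)/\sqrt{\mathcal N}$. Then
$$\zeta\equiv\langle e|\hat s_1\hat s_0|e\rangle=1-\frac{\ell}{\mathcal N}+\frac{2i\mu}{\mathcal N}. \tag{3.3}$$
Since $|\zeta|\le1$,
$$(\operatorname{Im}\zeta)^2\le2(1-\operatorname{Re}\zeta)\le\varepsilon\operatorname{Im}\zeta .$$
The angle $\varphi=\arg\zeta$ therefore lies between $\operatorname{Im}\zeta$ and 2ε. Let n be the integer nearest to $\pi/2\varphi$, so that $n\le2/\operatorname{Im}\zeta=\mathcal N/\mu$. We have $|n\varphi-\pi/2|\le\varepsilon$ and $1-|\zeta|^n\le n\ell/\mathcal N\le\varepsilon$. It follows that $|\zeta^n-i|\le2\varepsilon$.

Define the unit vectors $|u\rangle=|e\rangle^{\otimes n}$ and $|v\rangle=\hat S_1|u\rangle$. They are exchanged by $\hat S_1$, and $\langle v|\hat S_0|u\rangle=\zeta^n$. Using $\|\hat S_0\|\le1$,
$$\big\|\hat S_0|u\rangle-i|v\rangle\big\|^2,\ \ \big\|\hat S_0|v\rangle+i|u\rangle\big\|^2\ \le\ 2-2\operatorname{Im}\zeta^n\le4\varepsilon. \tag{3.4}$$
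Both $\langle u|\hat S_0|u\rangle$ and $\langle u|v\rangle$ are real, so (3.4) also gives $|\langle u|v\rangle|\le2\sqrt\varepsilon$.

Up to errors $O(\sqrt\varepsilon)$, the two vectors are thus orthonormal, and $\hat S_1$ and $\hat S_0$ act on them as the Pauli operators $\sigma_X$ and $\sigma_Y$. We prepare
$$|\Psi\rangle\propto|u\rangle_A|u\rangle_B+e^{i\pi/4}|v\rangle_A|v\rangle_B. \tag{3.5}$$
To the same accuracy, the first three correlations in (2.2) equal $1/\sqrt2$, the fourth equals $-1/\sqrt2$, and each $P_x=1-\langle\hat S_x^2\rangle$ vanishes. This proves (3.2).

### B. States that reach the threshold

Suppose $N\le4t+1$, and put $h=\lfloor N/2\rfloor$. We share the outcomes of region 0 between two polynomials,
$$q_+(m)=\prod_{j=t+1}^{h}(j-m),\qquad q_-(m)=\prod_{j=h+1}^{N-t-1}(j-m), \tag{3.6}$$
where an empty product is 1. Both degrees are at most $h-t\le t$. We take
$$|k_+\rangle=|q_+,+\rangle,\qquad|k_-\rangle=\tau^{2h+1-N}|q_-,-\rangle .$$
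Only the terms $m\ge h+1$ of $|k_+\rangle$ and $m\le h$ of $|k_-\rangle$ contribute to the leakage. At fixed N, therefore,
$$\ell=O(\tau^{2h+2}). \tag{3.7}$$

The product $D=q_+q_-$ vanishes on all of region 0. Its degree is g < N, so $\sum_m(-1)^m\binom NmD(m)=0$. The dead and alive regions then contribute equally to μ:
$$\mu=2\tau^{2h+1}\sum_{m=0}^t(-1)^m\binom NmD(m).$$
For $m\le t$ we have $D(m)=(N-t-1-m)!/(t-m)!$, and Euler's beta integral gives
$$\binom NmD(m)=\frac{N!}{t!^2}\binom tm\int_0^1z^{N-t-1-m}(1-z)^t\,dz .$$
The alternating sum over m turns the integrand into $(-1)^tz^g(1-z)^{2t}$. Hence
$$\mu=2(-1)^t\,g!\binom{2t}{t}\tau^{2h+1}. \tag{3.8}$$
By (3.7) and (3.8), $\ell/|\mu|=O(\tau)$. Letting τ → 0 in (3.2) proves the first part of Result 1.

To illustrate, take N = 5 and δ = 3/2. Then $q_+=2-m$ and $q_-=3-m$, which give $\mu=-8\tau^5$ and $\ell=20\tau^6+O(\tau^8)$.

### C. A hidden variable model beyond the threshold

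Now suppose $N\ge4t+2$. We adapt the known device of assigning different settings to different particles [14].

In first quantisation, a passive linear network followed by two detectors makes the same two-outcome measurement on every particle. The value 2J is the sum of the individual results ±1. This holds for any number of modes.

Divide the particles of each pointer into groups 0 and 1, each of size at least 2t + 1. Consider a hypothetical measurement in which group x is measured with setting x. Define the hidden value for setting x as the majority result in group x, with ties counted as +1. This gives one joint distribution for all the hidden values, independent of the settings actually chosen.

In the actual experiment with settings x and y, imagine that every individual result is recorded. The groups x at A and y at B are measured just as in the hypothetical experiment, so their majorities have the same joint distribution. An alive pointer has at most t negative results, so its group majority is +1. Likewise, a dead pointer has group majority −1.

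The model draws the hidden values first. It then draws the readings from their quantum distribution conditioned on the relevant majorities. This reproduces all the statistics, and no dead or alive reading ever contradicts a hidden value. The proof of Result 1 is complete.

## IV. NEGATING MACROSCOPIC LOCAL REALISM WITH ONE POINTER PER SITE

**Result 2.** *Let n = 1, and let N be odd with $N\le3t+1$. This includes all $\delta\le(N-2)/6$. There are a state and an angle θ for which $E_\delta>2$, while region 0 has exactly zero probability for all four measurements.*

### A. Mirror pairs

We call $|k_+\rangle=|q,+\rangle$ and $|k_-\rangle=|\tilde q,-\rangle$ a *mirror pair* if $\tilde q(m)=q(N-m)$. Their distributions of $J_0$ are mirror images. They have the same squared norm Z, and the same unnormalised weight W in region 0.

Choose the phase of $|k_-\rangle$ so that μ ≥ 0. In the normalised basis $|k_\pm\rangle/\sqrt Z$, the matrices of $\hat s_1$ and $\hat s_0$ are
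$$\sigma_Z\qquad\text{and}\qquad(1-\ell/2Z)\,\sigma_Z+(\mu/Z)\,\sigma_X .$$
Consider the entangled cat-state
$$|\Psi\rangle\propto|k_+\rangle_A|k_+\rangle_B-|k_-\rangle_A|k_-\rangle_B. \tag{4.1}$$
It has $\langle\sigma_Z\sigma_Z\rangle=1$, $\langle\sigma_X\sigma_X\rangle=-1$ and vanishing cross terms. At each site, $P_1=0$ and $P_0=W/Z$. Substitution in (2.2) gives
$$E_\delta=2+\frac{|\mu|^2-\ell^2/4}{Z^2}-\frac{4W}{Z}. \tag{4.2}$$

For odd N, the coherence is bounded below by a positive integral:
$$|\mu|+W\ \ge\ \frac{\tau^NN!}{\pi}\int_{-\infty}^{\infty}\frac{|q(N/2-iy)|^2}{\prod_j(y^2+j^2)}\,dy, \tag{4.3}$$
where $j=\frac12,\frac32,\dots,\frac N2$.

To prove this, replace $\hat s_0$ by $\operatorname{sgn}\hat J_0$. By the Cauchy-Schwarz inequality, μ changes by at most W. Up to a phase, the new matrix element is
$$\tau^N\sum_m\operatorname{sgn}(N/2-m)\,(-1)^m\binom NmQ(m),$$
where $Q(z)=\bar q(z)\,q(N-z)$ and $\bar q$ has conjugated coefficients.

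We evaluate the sum by the Nörlund-Rice method [15]. The function $N!\,Q(z)/\prod_{m=0}^N(z-m)$ has residue $(-1)^{N-m}\binom NmQ(m)$ at m. It is $O(|z|^{-2})$ at infinity, because $2t<N$. Integrate it along $z=N/2+iy$, and close the contour once on each side. On this line, $Q=|q(N/2-iy)|^2$ and the denominator is $\pm\prod_j(y^2+j^2)$. Adding the two evaluations gives (4.3).

### B. States with an empty region 0

The condition $N\le3t+1$ means $g\le t$. A single polynomial can now vanish on the whole of region 0:
$$q(m)=\frac1{g!}\prod_{j=t+1}^{N-t-1}(j-m). \tag{4.4}$$
Its mirror pair has W = 0, so $\mu\ne0$ by (4.3).

For $0\le m\le N$, the values q(m) are integers of modulus at most $2^N$. Thus $|\mu|/\tau^N$ is a positive integer. The leakage of $|k_+\rangle$ comes only from $m\ge N-t\ge N/2+\delta$. For τ ≤ 1 we obtain
$$|\mu|\ge\tau^N,\qquad Z\le8^N,\qquad\ell\le4\cdot8^N\tau^{N+2\delta}. \tag{4.5}$$
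For small τ we have $\ell<2|\mu|$, and (4.2) proves Result 2.

As an example, take N = 7 and δ = 3/2. The values of q are 6, 3, 1, 0, 0, 1, 3, 6, and
$$|\mu|=12\tau^7,\qquad \ell=4\tau^{10}(21+63\tau^2+36\tau^4).$$
At τ = 1/2 the violation is about $10^{-6}$.

The condition $g\le t$ is necessary for two-mode tests that have an empty region 0 and one perfect correlation. In such a test, a reading at B leaves A in an eigenspace $\hat s_1=\pm1$, after suitable labelling of the settings. For noncommuting settings, these eigenspaces consist of the vectors (2.3), since both have dimension t + 1. An empty region 0 then requires a nonzero polynomial of degree at most t with g zeros.

## V. THE COST OF EXCEEDING THE QUANTUM NOISE LEVEL

Let V be the supremum of $E_\delta-2$ over states and linear settings with n = 1. Let $n_*$ be the least n that allows $E_\delta\ge2.8$.

**Result 3.** *There is an absolute constant C such that, for odd N and $\sqrt N\le\delta\le(N-2)/6$,*
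$$e^{-C\delta^2/N}\le V\le16\,e^{-2\delta^2/N},\qquad\tfrac1{20}\,e^{2\delta^2/N}\le n_*\le e^{C\delta^2/N}. \tag{5.1}$$

In particular, for $\delta=K\sqrt N$ with any fixed K, however large, one pointer per site gives a violation that does not vanish as N → ∞.

### A. A limit for all states

We repeat the construction of Section III C, but assign each particle to a group by a fair coin. Given the individual results, the sum over a group has mean J. It consists of N independent terms, each confined to an interval of length 1. Hoeffding's inequality [16] bounds the probability of a one-sided deviation δ by $e^{-2\delta^2/N}$.

Thus the hidden product contradicts a nonzero $S_x$ with probability at most $ne^{-2\delta^2/N}$. Each hidden correlation differs from the measured one by at most $P_x^A+P_y^B+4ne^{-2\delta^2/N}$. The CHSH inequality for the hidden products gives
$$E_\delta\le2+16\,n\,e^{-2\delta^2/N}. \tag{5.2}$$
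This proves the upper bound on V and the lower bound on $n_*$.

### B. Conditions for attaining the scaling

Fix ε ≤ 1 small enough that (3.2) gives $E_\delta\ge2.8$. It suffices to find a mirror pair with
$$\ell\le\varepsilon|\mu|,\qquad WZ\le|\mu|^2/8,\qquad|\mu|/Z\ge e^{-O(\delta^2/N)}. \tag{5.3}$$
Then (4.2) gives $V\ge|\mu|^2/4Z^2$, and (3.2) gives $n_*\le2Z/|\mu|$. Constant factors can be absorbed in C, because $\delta^2\ge N$.

Suppose first that $\delta\ge c_0N$, for any fixed $c_0>0$. Use (4.4), with τ defined by $32\tau^{2c_0}=\varepsilon$. The bounds (4.5) give (5.3), since $N\le\delta^2/(c_0^2N)$. It remains to treat $\delta<c_0N$, for a constant $c_0$ of our choice.

### C. States for intermediate separations

We set θ = π/4 and apply a polynomial filter in $\hat J_0$ to a number state of the rotated modes. The filter will be small in the dead region and much smaller in region 0. It will be large at imaginary arguments, which control the coherence through (4.3).

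*The number state.* In the rotated number basis, with suitable phases, $\hat J_0$ is tridiagonal with zero diagonal. The entry linking k − 1 and k particles in the minus mode is
$$b_k=\tfrac12\sqrt{k(N+1-k)}=b_{N+1-k}\le b\equiv(N+1)/4 .$$
Take an integer d with $N/4\le d<N/2$, and put $L=N-2d$. The basis state k = d is
$$|\kappa\rangle=2^{-N/2}\,p(\hat J_0)\,|1,+\rangle,$$
where p is the characteristic polynomial of the leading d × d block, divided by $b_1\cdots b_d$.

At the point iy, with y > 0, the characteristic polynomial of the leading k × k block is $i^kH_k$. Here $H_0=1$, $H_1=y$ and $H_{k+1}=yH_k+b_k^2H_{k-1}$. Write
$$\rho_k=H_{k+1}/H_k=y+\xi_k,\qquad\xi_0=0,\qquad\xi_k=b_k^2/\rho_{k-1}.$$
For $y\ge\sqrt N$, we claim that $\xi_k\le b$. This is clear for k = 0 and 1. If it holds for k, then
$$\xi_{k+2}\le\frac{b_{k+2}^2\,(y+b)}{y^2+by+b_{k+1}^2}\le b,$$
because $b_{k+2}\le b$ and $b_{k+2}^2-b_{k+1}^2\le y^2$.

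Expanding the full determinant along row d gives
$$\prod_j(y^2+j^2)=H_{N+1}=H_dH_{N-d}\,(\rho_{N-d}+\xi_d). \tag{5.4}$$
By Cramer's rule, $|\langle\kappa|(iy-\hat J_0)^{-1}|\kappa\rangle|\le1/\xi_d\le(y+b)/b_d^2$. Taking the imaginary part and using $b_d^2\ge3N^2/64$, we find
$$\Big\langle\kappa\Big|\frac{y^2}{y^2+\hat J_0^2}\Big|\kappa\Big\rangle\le\frac{32y}{N}\qquad(\sqrt N\le y\le N). \tag{5.5}$$

Since $b_1\cdots b_N=2^{-N}N!$, the weight that this state contributes to (4.3) is
$$w(y)\equiv\frac{2^{-N}N!\,|p(iy)|^2}{H_{N+1}}=\frac{b_{d+1}\cdots b_{N-d}}{\rho_d\cdots\rho_{N-d-1}\,(\rho_{N-d}+\xi_d)} .$$
The denominator has an even number L + 1 of factors. Consecutive pairs obey $\rho_{k-1}\rho_k=y\rho_{k-1}+b_k^2\le b^2+by+y^2$. The term $\xi_d$ at most doubles this bound for the last pair. Therefore
$$w(y)\ge\tfrac12\,b_d^{\,L}\,(b^2+by+y^2)^{-(L+1)/2}. \tag{5.6}$$

*The filter.* Put $z_0=10-2i$ and
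$$f(u)=\frac{40}{\cosh^22}\,\frac{u\sin^2(u-z_0)}{(u-z_0)^2}. \tag{5.7}$$
For real $u\le0$ we have $|u-z_0|^2\ge40|u|$, so $|f(u)|\le1$. On the imaginary axis,
$$e^{-20}|f(10i)|\ge\tfrac{400}{244}\tanh^22>1.5 .$$

For even ν, the functions $X(u)=\cos[\nu\arcsin(u/\nu)]$ and $Y(u)=\sin[(\nu-1)\arcsin(u/\nu)]$ are Chebyshev polynomials in u/ν, up to sign. They are bounded by 1 on [−ν, ν]. As ν → ∞, they converge to cos u and sin u uniformly on compact subsets of the complex plane.

Replace $\sin(u-z_0)$ in (5.7) by $Y(u)X(z_0)-X(u)Y(z_0)$, which vanishes at $z_0$. The result is a polynomial G of degree less than 2ν, which converges to f in the same sense. There are a constant B ≥ 2 and an interval $I\subset[10,11]$ such that, for all large ν,
$$\begin{aligned}|G(u)|&\le B|u|/(1+u^2),&&-\nu\le u\le\nu,\\ |G(u)|&\le1.1,&&-\nu\le u\le0,\\ |G(iv)|&\ge1.4\,e^{2v},&&v\in I.\end{aligned} \tag{5.8}$$
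The first line follows from the boundedness of X and Y. The second follows from the first line for large |u|, and from convergence otherwise. The third follows from convergence.

*The parameters.* Let R and $\nu_0$ be large absolute constants, and set $c_0=1/(4R\nu_0)$. For $\sqrt N\le\delta<c_0N$, there is an even $\nu\ge\nu_0$ such that $\Delta=N/2\nu$ lies between Rδ and 2Rδ. Define
$$r=\lceil\Delta/\nu\rceil,\qquad d=t-2r\nu,\qquad|k_+\rangle=G(\hat J_0/\Delta)^r\,|\kappa\rangle. \tag{5.9}$$
This vector has the form (2.3) with degree at most t, and we take $|k_-\rangle$ to be its mirror partner. Since $\Delta/\nu=2\Delta^2/N$ and $N-2t<2\delta+2$,
$$2R^2\le r\le16R^2\delta^2/N,\qquad L+1\le4r\nu(1+2/R)=O(N/\nu).$$
In particular, $d\ge N/4$ when $\nu_0$ is large.

*The estimates.* For $y=\Delta v$ with $v\in I$, we have $y/b\le2v/\nu$. Also $b_d^2/b^2=1-(L+1)^2/(N+1)^2=1-O(\nu^{-2})$. Thus (5.6) gives
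$$w(\Delta v)\ge N^{-1}\exp\big[-4rv-O(r/R+r/\nu)\big].$$
The right side of (4.3) equals $\pi^{-1}\int|G(iy/\Delta)|^{2r}w(y)\,dy$. We restrict the integral to $y/\Delta\in I$ and use the third line of (5.8). For large R and $\nu_0$,
$$|\mu|+W\ge c_1\frac{\Delta}{N}\,(1.3)^{2r}, \tag{5.10}$$
where $c_1=|I|/\pi$.

Next, (5.5) and the first line of (5.8) show that the mean of $|G(\hat J_0/\Delta)|^2$ in $|\kappa\rangle$ is at most $c_2\Delta/N$, with $c_2=32B^2$. We bound the remaining 2r − 2 powers of |G| by their maximum in the region concerned. In region 0 we have $|J_0|/\Delta\le1/R$. Hence
$$\begin{aligned}Z&\le c_2\frac\Delta N\,B^{2r-2},\\ W&\le c_2\frac\Delta N\,(B/R)^{2r-2},\\ \ell&\le4c_2\frac\Delta N\,(1.1)^{2r-2}+2W.\end{aligned} \tag{5.11}$$

Take $R\ge2B^2$, and recall that $r\ge2R^2$. For large R, W is less than half the right side of (5.10). The factors Δ/N then cancel in the ratios that we need:
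$$\frac{\ell}{|\mu|}=O\big((11/13)^{2r}\big),\qquad\frac{WZ}{|\mu|^2}=O(4^{-r}),\qquad\frac{|\mu|}{Z}\ge\frac{c_1}{2c_2}\,B^{-2r}.$$
A sufficiently large fixed R gives the first two conditions of (5.3). The third follows from $r\le16R^2\delta^2/N$. This completes the proof of Result 3.

## VI. DISCUSSION AND CONCLUSION

The quantum noise level does not limit the separation at which δ-LR can be falsified with linear optics. For two settings, the limit is δ ≈ N/4, where about three quarters of the particles of each pointer arrive at one detector. What the noise level does set is the cost of the test, through the ratio δ²/N.

The tests need no fine resolution at the detectors. An error smaller than δ cannot change the sign of a dead or alive reading, even if the error depends on the distant setting. The same holds if fewer than 2δ particles of each pointer go undetected. This is about half of the particles for Result 1, and a third for Result 2. The violations therefore cannot be attributed to a microscopic nonlocal effect of the kind discussed in Ref. [3].

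These results are consistent with the classical behaviour of coarse-grained spins [10], which is approximate. For δ ≫ √N, the departure from it is exponentially small for one pointer, and becomes large only when the signs of exponentially many pointers are combined. In Result 1, δ is macroscopic relative to each pointer, but not relative to all nN particles at a site. In Result 2 it is macroscopic relative to the whole system. We have not given a method for preparing the states, and (5.2) shows that no choice of state avoids the exponential cost.

Three questions remain open. The threshold for one pointer per site lies between about N/6 and N/4, and we have not located it. The best constant in the exponents of (5.1) is unknown. Finally, the model of Section III C uses two settings per site, and we have not determined the threshold for more.
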